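\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[An elementary proof of an Huef's theorem]
{An elementary proof of an Huef's theorem\\ on Fell algebras and free actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Huef proved that the crossed product $C_0(X)\rtimes G$ of a free, second
countable transformation group is a Fell algebra if and only if $X$ is a Cartan
$G$-space. We prove both implications directly from the definitions. One is an
inequality for a rank-one projection, and the other is a commutation relation
in $C_c(G\times X)$ together with the Stone--Weierstrass theorem. No
countability hypothesis is needed.
\end{abstract}

\maketitle

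\section{Introduction}

Let a locally compact Hausdorff group $G$ act continuously on a locally compact
Hausdorff space $X$. A set $U\subseteq X$ is \emph{wandering} if
$\{t\in G: tU\cap U\ne\emptyset\}$ is relatively compact, and $X$ is a
\emph{Cartan $G$-space} if every point has a wandering neighbourhood.

An irreducible representation $\sigma$ of a $C^*$-algebra $A$ is a \emph{Fell
point} if there is $p\in A^+$ such that $\tau(p)$ is a rank-one projection for
all $\tau$ in a neighbourhood of $\sigma$ in the spectrum $\hat A$. If every
irreducible representation is a Fell point, $A$ is a \emph{Fell algebra}.

\begin{theorem}
Suppose that $G$ acts freely on $X$. Then $C_0(X)\rtimes G$ is a Fell algebra
if and only if $X$ is a Cartan $G$-space. Moreover, for any $z\in X$, the
representation $\pi_z$ induced from evaluation at $z$ is a Fell point if and
only if $z$ has a wandering neighbourhood.
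\end{theorem}

\subsection*{Previous work}
For second countable $G$ and $X$, the first assertion is an Huef's theorem
\cite{aH}. She also described the largest Fell ideal when the crossed product
is of type~I, which gives the second assertion in that case. For extensions to
non-free actions and to groupoids, see \cite{aHW,Cl,vWW}.

An Huef's proof that Fell implies Cartan constructs an element of a Pedersen
ideal, compares its traces by finding eigenfunctions, and applies results of
Archbold--Somerset and Mili\v{c}i\'c. The shortest earlier route we know is the
one in \cite[\S2]{AaH}. If $X$ is not Cartan, some sequence converges
$2$-times in $X/G$. By a theorem of Archbold and Deicke \cite[Theorem~2.3]{AD},
some $\pi_z$ then has upper multiplicity at least~$2$. By a theorem of Archbold
\cite[Theorem~4.6]{Ar}, it is not a Fell point.

For the converse, \cite{aH} uses Williams's characterisation of liminal crossed
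products \cite{W1} and Green's identification of the spectrum with $X/G$. It
then applies to ideals Green's theorem that a free proper action has a
continuous-trace crossed product \cite[Theorem~17]{Gr}. There is also an
approach to free Cartan actions through Morita equivalence \cite{aHKS}.

\subsection*{What is new}
The contribution of this note is a short proof of both implications that uses
none of those results. It involves no traces, multiplicity theory or Morita
equivalence, and it never determines the spectrum. From a Fell point we write
down a wandering neighbourhood, in formula~\eqref{eq:U}. From a wandering set
we write down an element of the crossed product, in formula~\eqref{eq:a}, and
use it to check Fell's condition at an arbitrary irreducible representation.
As a by-product, the theorem holds without second countability.

Several ingredients are familiar. That distant right translates of a vector
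become orthogonal is also the mechanism in \cite{AD,AaH}. The function
\eqref{eq:a} is standard in the theory of proper actions, and truncations of it
appear in \cite{W2,aH}. Step~1 below says that it is an abelian element, in the
sense of \cite[\S6.1]{Pe}; for the relation between abelian elements and Fell's
condition see also \cite{aHKS}. We prove what we need about all of these.

\section{The representations $\pi_x$}

Put $A=C_0(X)\rtimes G$. Let $\mu$ be a left Haar measure on $G$, let $\Delta$
be the modular function, and let $\nu(E)=\mu(E^{-1})$ be the corresponding
right Haar measure.

We use only the basic properties of the crossed product
\cite[Chapter~2]{W3}. The convolution algebra $C_c(G\times X)$, with involution
$b^*(t,x)=\Delta(t)^{-1}\overline{b(t^{-1},t^{-1}x)}$, is a dense
$*$-subalgebra of $A$. The nondegenerate representations of $A$ are the
integrated forms
\[
(M\rtimes V)(b)=\int_G M(b(t,\cdot))\,V_t\,d\mu(t)
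\]
of covariant pairs. Here $M$ is a nondegenerate representation of $C_0(X)$,
$V$ is a strongly continuous unitary representation of $G$, and
$V_tM(g)V_t^*=M(g(t^{-1}\,\cdot\,))$. The pair $(M,V)$ and the representation
$M\rtimes V$ have the same closed invariant subspaces. Recall also that the
open subsets of $\hat A$ are the unions of sets of the form
$\{\tau:\tau(b)\ne0\}$ with $b\in A$.

On the Hilbert space $L^2(G,\nu)$ define
\[
M_x(g)\xi(s)=g(sx)\xi(s),\quad
\lambda_t\xi(s)=\Delta(t)^{1/2}\xi(t^{-1}s),\quad
\rho_t\xi(s)=\xi(st).
\]
The representation induced from evaluation at $x$ is
$\pi_x=M_x\rtimes\lambda$. For $b\in C_c(G\times X)$ and $\xi\in C_c(G)$, the
substitution $u=t^{-1}s$ gives
\begin{equation}\label{eq:kernel}
\pi_x(b)\xi(s)=\int_G \Delta(su^{-1})^{1/2}\,b(su^{-1},sx)\,\xi(u)\,d\nu(u).
\end{equation}
The following facts are standard; we include proofs for completeness.

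\begin{lemma}\label{lem}
\begin{enumerate}
\item[(a)] $\pi_{tx}(b)=\rho_t\pi_x(b)\rho_t^*$ for all $b\in A$.
\item[(b)] The function $x\mapsto\langle\pi_x(b)\xi,\eta\rangle$ is continuous
for all $b\in A$ and $\xi,\eta\in L^2(G,\nu)$.
\item[(c)] If $b\in C_c(G\times X)$ and $\pi_x(b)=0$ for all $x$, then $b=0$.
\item[(d)] If the action is free, each $\pi_x$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The unitary $\rho_t$ commutes with $\lambda$ and conjugates $M_x$ to
$M_{tx}$.

(b) If $b,\xi,\eta$ are continuous and compactly supported, this is clear from
\eqref{eq:kernel}. The general case follows by approximation, uniformly in $x$.

(c) The kernel in \eqref{eq:kernel} is continuous, so it vanishes identically.
Put $s=e$ and $u=t^{-1}$ to get $b(t,x)=0$.

(d) Let $\xi$ lie in a closed invariant subspace and $\eta$ in its orthogonal
complement. Fix $t\in G$ and put $h=(\lambda_t\xi)\bar\eta\in L^1(G,\nu)$. Then
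$\int g(sx)h(s)\,d\nu(s)=0$ for all $g\in C_0(X)$. If $K,L\subseteq G$ are
disjoint compact sets, then so are $Kx$ and $Lx$, by freeness. Taking
$0\le g\le1$ equal to $1$ on $Kx$ and to $0$ on $Lx$, we get
$|\int_K h\,d\nu|\le\int_{G\setminus(K\cup L)}|h|\,d\nu$. For fixed $K$,
regularity lets us choose $L$ making the right side arbitrarily small. So
$\int_Kh\,d\nu=0$ for all compact $K$, and $h=0$ almost everywhere. Since $t$
was arbitrary, Tonelli's theorem gives
\[
0=\int_G\int_G|\xi(t^{-1}s)|^2\,|\eta(s)|^2\,d\nu(s)\,d\mu(t)
=\|\xi\|^2\|\eta\|^2 .
\]
(It applies because we may take $\xi$ and $\eta$ to be Borel functions
vanishing off a $\sigma$-compact set.) Hence the subspace or its complement is
zero.
\end{proof}

From now on the action is free.

\section{From a Fell point to a wandering neighbourhood}

\begin{prop}\label{prop:nec}
If $\pi_z$ is a Fell point, then $z$ has a wandering neighbourhood.
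\end{prop}

\begin{proof}
By Lemma~\ref{lem}(b), each set $\{x:\pi_x(b)\ne0\}$ is open, so
$x\mapsto\pi_x$ is a continuous map from $X$ to $\hat A$. Hence there are
$p\in A^+$ and an open neighbourhood $Y$ of $z$ such that $\pi_x(p)$ is a
rank-one projection for all $x\in Y$. Let $\xi$ be a unit vector in the range
of $\pi_z(p)$. By Lemma~\ref{lem}(b) again,
\begin{equation}\label{eq:U}
U=\bigl\{x\in Y:\langle\pi_x(p)\xi,\xi\rangle>\tfrac34\bigr\}
\end{equation}
is an open neighbourhood of $z$.

Suppose that $x$ and $tx$ both lie in $U$. Put $P=\pi_x(p)$ and
$\eta=\rho_t^*\xi$. Then $\|P\xi\|^2>\frac34$, and $\|P\eta\|^2>\frac34$ by
Lemma~\ref{lem}(a). Since $P$ has rank one, $P\xi$ and $P\eta$ are parallel, so
\[
|\langle\rho_t\xi,\xi\rangle|=|\langle\xi,\eta\rangle|
\ge\|P\xi\|\,\|P\eta\|-\|(1-P)\xi\|\,\|(1-P)\eta\|
>\tfrac34-\tfrac14=\tfrac12 .
\]
But $t\mapsto\langle\rho_t\xi,\xi\rangle$ vanishes at infinity, being a uniform
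limit of the compactly supported functions
$t\mapsto\langle\rho_t\zeta,\zeta\rangle$ with $\zeta\in C_c(G)$. So all such
$t$ lie in one compact set, and $U$ is wandering.
\end{proof}

\section{From a wandering set to a Fell point}

\begin{prop}\label{prop:suf}
Let $\sigma=M\rtimes V$ be an irreducible representation of $A$. Suppose that
$M(f)\ne0$ for some real $f\in C_c(X)$ with wandering support. Then $\sigma$ is
a Fell point.
\end{prop}

\begin{proof}
Since $\supp f$ is compact and wandering, the function
\begin{equation}\label{eq:a}
a(t,x)=\Delta(t)^{-1/2}f(x)f(t^{-1}x)
\end{equation}
belongs to $C_c(G\times X)$. It satisfies $a^*=a$.

\smallskip
\emph{Step 1: $\tau(a)$ has rank at most one for every $\tau\in\hat A$.}
By \eqref{eq:kernel}, $\pi_x(a)$ has kernel $f(sx)f(ux)$, so it has rank at
most one. Thus for $b,c\in C_c(G\times X)$, both $\pi_x(aba)$ and $\pi_x(aca)$
are scalar multiples of $\pi_x(a)$, and they commute. By Lemma~\ref{lem}(c),
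$aba$ and $aca$ commute in $C_c(G\times X)$.

Now let $\tau$ be irreducible and put $T=\tau(a)$. By the bicommutant theorem,
$\tau(C_c(G\times X))$ is weakly dense in $B(H_\tau)$. Taking weak limits in
one variable at a time shows that $TB(H_\tau)T$ is commutative. If the range of
$T$ contained two orthonormal vectors $v$ and $w$, then $TB(H_\tau)T$ would
contain the non-commuting operators $\langle\,\cdot\,,v\rangle w$ and
$\langle\,\cdot\,,w\rangle v$. So $T$ has rank at most one.

\smallskip
\emph{Step 2: $\sigma(a)\ne0$.}
Let $S=\supp a$. For $k\in C(S)$ put $\Phi(k)=\sigma(k\cdot a)$, where
$k\cdot a\in C_c(G\times X)$ is the pointwise product, extended by zero. The
linear map $\Phi$ is bounded, because
$\|\Phi(k)\|\le\|k\|_\infty\int\|a(t,\cdot)\|_\infty\,d\mu(t)$. By covariance,
\[
\Phi(k)=M(g)\,\sigma(a)\,M(h)
\quad\text{if } k(t,x)=g(x)h(t^{-1}x)\text{ with } g,h\in C_0(X).
\]
These functions $k$ span a self-adjoint subalgebra of $C(S)$ with no common
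zero. It separates points, because freeness says that
$(t,x)\mapsto(x,t^{-1}x)$ is injective. By the Stone--Weierstrass theorem it is
dense.

So if $\sigma(a)=0$, then $\Phi=0$. Taking
$k(t,x)=\Delta(t)^{1/2}\varphi(t)$ with $\varphi\in C_c(G)$ then gives
\[
M(f)\Bigl(\int_G\varphi(t)V_t\,d\mu(t)\Bigr)M(f)=0 .
\]
Letting $\varphi$ run through an approximate identity gives $M(f)^2=0$. This is
impossible, since $M(f)$ is self-adjoint and nonzero.

\smallskip
\emph{Step 3: normalisation.}
Fix $0<\varepsilon<\|\sigma(a)\|$, and define $p=\min(|a|/\varepsilon,1)$ and
$q=\max(|a|-\varepsilon,0)$ in $A^+$ by functional calculus. The set
\[
\{\tau\in\hat A:\|\tau(a)\|>\varepsilon\}=\{\tau\in\hat A:\tau(q)\ne0\}
\]
is an open neighbourhood of $\sigma$. For $\tau$ in this set, Step~1 gives
$\tau(a)=rP$ with $P$ a rank-one projection and $|r|>\varepsilon$. Hence
$\tau(p)=P$.
\end{proof}

\begin{proof}[Proof of the Theorem]
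If $A$ is a Fell algebra, then every $\pi_z$ is a Fell point, and $X$ is Cartan
by Proposition~\ref{prop:nec}.

Conversely, suppose that $X$ is Cartan, and let $\sigma=M\rtimes V$ be
irreducible. By partitions of unity, the real functions with compact wandering
support span $C_c(X)$. Since $M\neq0$, it does not annihilate all of them, so
$\sigma$ is a Fell point by Proposition~\ref{prop:suf}.

In the second assertion, one implication is Proposition~\ref{prop:nec}. For the
other, choose a real $f\in C_c(X)$ supported in a wandering neighbourhood of
$z$, with $f(z)\ne0$. Then $M_z(f)\ne0$, and Proposition~\ref{prop:suf} applies
to $\pi_z$.
\end{proof}

\begin{remark}
The same proof works when $A$ is replaced by any quotient through which all the
$\pi_x$ factor. In particular, the theorem also holds for the reduced crossed
product.
\end{remark}

\end{document}
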